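\documentclass[leqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\| #1\|}

\begin{document}

\title{Global existence by noise for the ``one and one-half'' dimensional nonrelativistic Vlasov--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the nonrelativistic Vlasov--Maxwell system a particle can travel exactly at the speed of light. The classical estimates for derivatives of the field then fail, even in one space dimension. We add to the ``one and one-half'' dimensional system an external electric field that is constant in space and white in time. This transport noise preserves every $L^p$ norm of the particle density. For every nonzero intensity, we prove that smooth data of any size almost surely launch a global smooth solution. We also prove that bounded, compactly supported densities launch a unique global weak solution. For this system, the results answer the question of Flandoli, Gubinelli and Priola on regularization by noise for nonlinear transport equations.
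\end{abstract}

\section{Introduction}

In a hot and dilute plasma collisions are rare, and the particles interact mainly through the electromagnetic field that they create together. If they obey Newtonian mechanics, the plasma is governed by the Vlasov--Maxwell system
\begin{equation}\label{VM}\tag{VM}
\left\{\begin{gathered}
\del_t f_a+v\cdot\nabla_x f_a+\theta_a(E+v\times B)\cdot\nabla_v f_a=0,\\
\rho=\sum_a e_a\int f_a\,dv,\qquad j=\sum_a e_a\int v f_a\,dv,\\
\del_tE=\nabla\times B-j,\quad \nabla\cdot E=\rho,\quad \del_tB=-\nabla\times E,\quad\nabla\cdot B=0 .
\end{gathered}\right.
\end{equation}
The index $a$ runs over finitely many species, with phase space density $f_a(t,x,v)\ge0$, charge $e_a\neq0$ and charge-to-mass ratio $\theta_a\ne0$. The speed of light is one.

Plasmas are also exposed to fluctuating external fields, which are often modelled by white noise (see \cite{BP} and its references). We take the simplest such field, a uniform electric field $\kappa\dot W_t$ in the first coordinate direction. Here $\kappa$ is a constant and $W$ is one real Brownian motion, on a filtered probability space satisfying the usual conditions. We work in the smallest geometry that retains magnetic effects, $x\in\R$ and $v\in\R^2$. In Stratonovich form the system is
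\begin{equation}\label{SVM}\tag{SVM}
\left\{\begin{gathered}
df_a+\big(v_1\del_xf_a+\theta_aK\cdot\nabla_vf_a\big)\,dt+\kappa\theta_a\,\del_{v_1}f_a\circ dW=0,\\
K_1=E_1+v_2B,\qquad K_2=E_2-v_1B,\\
\rho=\sum_ae_a\int f_a\,dv-\phi(x),\qquad j=\sum_ae_a\int vf_a\,dv,\\
E_1=\int_{-\infty}^x\rho\,dx',\qquad \del_tE_2+\del_xB=-j_2,\qquad\del_tB+\del_xE_2=0,
\end{gathered}\right.
\end{equation}
where $\phi\in C_c^\infty(\R)$ is a fixed background, possibly zero. The data $f_a^0,E_2^0,B^0$ are deterministic.

Put $\sigma_a=\kappa\theta_a$ and $g_a(t,x,u)=f_a(t,x,u_1+\sigma_aW_t,u_2)$. The Vlasov equation then takes the pathwise form
\begin{equation}\label{path}
\del_tg_a+\del_x(v_1g_a)+\nabla_u\cdot\big(\theta_aK(t,x,v)\,g_a\big)=0,\qquad v=(u_1+\sigma_aW_t,u_2).
\end{equation}
The last two Maxwell equations are solved by integration along light rays:
\begin{equation}\label{ray}
h^\pm(t,y):=(E_2\pm B)(t,y\pm t)=(E_2^0\pm B^0)(y)-\int_0^tj_2(s,y\pm s)\,ds .
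\end{equation}
A \emph{weak solution} is an adapted process $f=(f_a)$ with $f(0)=f^0$ which almost surely has the following properties. Each $f_a$ is nonnegative and weak-$*$ continuous in time with values in $L^\infty(\R^3)$. Its support is bounded on compact time intervals. Finally, \eqref{path} holds in the sense of distributions, with $E_2,B$ given by \eqref{ray}. The solution is \emph{classical} if $g_a$, $E$ and $B$ are $C^1$.

Without noise, global weak solutions of \eqref{VM} were constructed by DiPerna and Lions \cite{DL}. The theory of large classical solutions concerns the relativistic system. It includes the continuation criterion of Glassey and Strauss \cite{GStr}, global existence in the present geometry by Glassey and Schaeffer \cite{GSch}, and the recently announced three-dimensional theorem \cite{OAI}. The method of \cite{GSch,GStr} writes $\del_x$ as a combination of derivatives along light rays and along particle paths. For Newtonian particles this requires division by $1\mp v_1$, which may vanish. Glassey, Pankavich and Schaeffer \cite{GPS} studied the case $\kappa=0$ of \eqref{SVM}. They bounded the supports and the fields, and controlled derivatives away from $|v_1|=1$, but left global regularity for general data open. Finite-time blowup for the nonrelativistic system is announced in the preprint \cite{Blow}; we have not been able to check its precise hypotheses, and nothing below depends on it. The closest positive result is due to Pankavich and Schaeffer \cite{PS}, who obtained global classical solutions after adding the Fokker--Planck term $\Delta_vf$. That term corresponds to an independent noise for each particle, and it is dissipative. In \eqref{SVM} all particles feel the same noise, and \eqref{path} remains a reversible, volume-preserving transport equation.

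Flandoli, Gubinelli and Priola \cite{FGP} discovered that a spatially constant transport noise can restore uniqueness for a linear transport equation with a given rough drift. It can also prevent singularities \cite{FF}. Kinetic versions were proved in \cite{CdR,FFPV} for given drifts with more than $2/3$ of a derivative in $x$. The extension to nonlinear equations was posed as an open problem in \cite[Section 1]{FGP}, where the obstacle is also identified. The drift then depends on the noise, so that the It\^o--Tanaka argument does not apply, and the drift may simply be translated along with the particles. Later results on nonlinear transport have mostly used richer noises. Spatially varying noise prevents the collapse of finitely many point charges \cite{DFV}, and spatially rough noise gives uniqueness for the planar Euler equations with unbounded vorticity \cite{CM}. Blowup can be suppressed with high probability by strong, high-frequency noise in viscous models (\cite{FL}; see also \cite{Agr}), or almost surely by superlinear noise \cite{BMX}. For dispersive equations there is an almost sure result with white noise dispersion \cite{DT}. We know of no earlier theorem of this kind for the Vlasov--Maxwell system.

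We show that the original noise of \cite{FGP}, acting in a single direction and with any intensity, is enough.

\begin{theorem}\label{T1}
Let $\kappa\neq0$ and $k\ge1$. Assume $0\le f_a^0\in C_c^k(\R^3)$, $E_2^0,B^0\in C_b^k(\R)$ and $B^0\in L^1(\R)$. Then \eqref{SVM} has a unique classical solution, and almost surely it exists for all $t\geq0$ and satisfies
\[
\sup_{t\le T}\big(\norm{f(t)}_{C^k}+\norm{E(t)}_{C^k}+\norm{B(t)}_{C^k}\big)<\infty\qquad\text{for every }T>0 .
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $\kappa\neq0$. Assume that each $f_a^0\ge0$ is bounded with compact support, that $E_2^0,B^0\in C_b^{2/3}(\R)$, and that $B^0\in L^1(\R)$. Then \eqref{SVM} has a global weak solution, and any two weak solutions with these data are indistinguishable. Almost surely, $E,B\in L^\infty(0,T;C_b^\alpha(\R))$ for all $T>0$ and $\alpha<2/3$, exactly one characteristic starts from each point of $\R^3$, and $f_a(t)$ is the push-forward of $f_a^0$ along the characteristics.
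\end{theorem}

The exceptional null sets may depend on the data. Continuous dependence on the data is contained in Lemma \ref{Lstab}. The arguments rely on $x$ being one-dimensional.

The proof rests on the fact that the noise moves the particles but not the light rays. We use this twice. First, the current is averaged along each ray, which makes $h^\pm$ H\"older continuous of any order below $2/3$ when $f$ is merely bounded. Second, $h^\pm$ is Lipschitz in time by \eqref{ray}. It therefore has no covariation with $W$, and the It\^o--Tanaka argument applies to it although it is random. The outcome is a logarithmic bound, not for $\del_xB$ itself as in \cite{GSch}, but for its integral along any particle path.

Section 2 states the \emph{a priori} estimates, Section 3 proves them, and Section 4 deduces the two theorems. We write $\jb{w}=(1+w^2)^{1/2}$. The letter $C$ denotes deterministic constants. They may depend on the parameters of \eqref{SVM}, on the numbers $T,R$ fixed below and on fixed exponents, but never on frequency indices, stopping times or the parameter $\eps$. The letter $\Gamma$ denotes random variables $\Gamma\ge1$ such that $\mathbb{E}\,\Gamma^p\le C_p$ for every $p<\infty$. Both may change from line to line. Products of such variables are of the same kind. If $\Gamma_1,\Gamma_2,\dots$ have common moment bounds and $\eta>0$, then
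\begin{equation}\label{max}
\Gamma_n\le\Gamma n^\eta\qquad\text{for all }n,
\end{equation}
because $\mathbb{E}\sup_n(n^{-\eta}\Gamma_n)^p\le C_p\sum_nn^{-\eta p}<\infty$ for large $p$.

\section{\emph{A priori} estimates}

Fix $T>0$ and $R\ge1$. We call a solution \emph{$R$-bounded up to} a stopping time $\tau\le T$ if it is defined for $t<\tau$ and
\begin{gather}
\norm{E_2^0}_{C^{2/3}}+\norm{B^0}_{C^{2/3}}+\norm{B^0}_1\le R,\label{R1}\\
|W_t|\le R,\qquad\norm{f_a(t)}_\infty\le R,\qquad\operatorname{supp}f_a(t)\subset\{|(x,v)|\le R\}\qquad(t<\tau).\label{R2}
\end{gather}
Then $\rho,j,E,B$ are bounded by $C$ for $t<\tau$. The characteristics of species $a$ are the solutions of
\[
\dot X=V_1,\qquad dV_1=\theta_aK_1(t,X,V)\,dt+\sigma_a\,dW,\qquad\dot V_2=\theta_aK_2(t,X,V),
\]
read as integral equations for each fixed path of $W$. We also use the potential
\[
A(t,x)=A^0(x)-\int_0^tE_2(s,x)\,ds,\qquad A^0(x)=\int_{-\infty}^xB^0\,dx' .
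\]
If the fields are continuous, then $A$ is $C^1$ with $\del_xA=B$, and
\begin{equation}\label{pot}
\del_t^2A-\del_x^2A=j_2,\qquad\frac{d}{dt}\big(V_2+\theta_aA(t,X)\big)=0 .
\end{equation}
The first lemma collects the facts that do not need the noise.

\begin{lemma}[Local existence and support bounds]\label{Lloc}
For data as in Theorem \ref{T1} there is a unique classical solution on a maximal interval $[0,T^*)$, and $T^*>0$ is a stopping time. The $C^k$ norms are bounded on compact subintervals. If $T^*<\infty$, then $\norm{\nabla_{x,v}f(t)}_\infty$ is unbounded on $[0,T^*)$.

Given $T$ and $R_0$, there is $R$ such that the solution is $R$-bounded up to $T\wedge T^*\wedge\inf\{t:|W_t|>R_0\}$. This $R$ depends on the data only through $\norm{f^0}_\infty$, the size of the support of $f^0$, and the norms in \eqref{R1}.
\end{lemma}

From now on $\sigma\neq0$ is one of the $\sigma_a$. In the variables $y=x\mp t$ and $w=v_1\mp1$, a particle driven by the noise alone has the generator
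\[
\cL=w\,\del_y+\tfrac12\sigma^2\del_w^2 .
\]
Since $y$ scales like $w^3$, we decompose frequencies in powers of $8$. Let $\chi\in C_c^\infty(-2,2)$ be real and even, with $\chi=1$ on $[-1,1]$. Put $\hat\varphi_0=\chi$ and $\hat\varphi_m(\xi)=\chi(8^{-m}\xi)-\chi(8^{1-m}\xi)$ for $m\ge1$. For a function or measure $h$ on $\R$ we write $h_m=\varphi_m*h$ and $h_{\le n}=\sum_{m=0}^nh_m$, so that $\norm{h_{\le n}}_\infty\le C\norm h_\infty$. \emph{Throughout, $\lambda=2^m$.}

\begin{lemma}[Kolmogorov kernels]\label{Lker}
For $m\geq1$ there is a smooth real function $\Psi_m(y,w)$ with $\cL\Psi_m=-\varphi_m(y)$, whose Fourier transform in $y$ is supported in $\operatorname{supp}\hat\varphi_m$, and which satisfies
\begin{equation}\label{ker}
|\del_y^i\del_w^l\Psi_m|\le C_{i,l}\,\lambda^{1+3i+l}\jb{\lambda^3y}^{-2}\jb{\lambda w}^{-1-l}\qquad(i,l\ge0).
\end{equation}
\end{lemma}

These kernels give an averaging lemma along a single ray. (For space-time velocity averaging with this type of noise, see \cite{PSS}.) We state it for measures, so that it applies also to differences of solutions. For a signed measure $\mu$ on $\R^2$ write $\mu(\psi)=\int\psi\,d\mu$ and
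\[
\norm\mu_{(m)}=\lambda^4\sup_{y,w}|\mu|\big([y,y+\lambda^{-3}]\times[w,w+\lambda^{-1}]\big).
\]

\begin{lemma}[Ray estimate]\label{Lray}
Let $\tau\le T$ be a stopping time. Let $\mu_t,\nu_t^0,\nu_t^1$ be progressively measurable signed measures, supported in a disc $\{|(y,w)|\le C\}$ and zero for $t\ge\tau$. Assume that for every smooth $\psi$
\begin{equation}\label{ito}
d\mu_t(\psi)=\big(\mu_t(\cL\psi)+\nu^0_t(\psi)+\nu^1_t(\del_w\psi)\big)\,dt+\sigma\mu_t(\del_w\psi)\,dW\qquad(t<\tau).
\end{equation}
Let $J(t)$ be the $y$-marginal of $\mu_t$, and let $\eta>0$. If $m\ge1$ and
\begin{equation}\label{box}
\sup_t\big(\norm{\mu_t}_{(m)}+\norm{\nu_t^1}_{(m)}\big)+\int_0^T\norm{\nu_t^0}_{(m)}\,dt\le C,
\end{equation}
then
\[
\sup_{t\le T}\Big\|\int_0^tJ_m(s)\,ds\Big\|_\infty\le\Gamma\lambda^{-2+\eta}.
\]
\end{lemma}

We next integrate along particle paths. Following an idea of Davie \cite{Dav}, we estimate all paths with bounded drift at once. Let $\cP$ be the convex set of $\gamma\in C^{1,1}[0,T]$ with $|\gamma|,|\dot\gamma|,|\ddot\gamma|\le R_1$, and put
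\[
Y_t^\gamma=\gamma(t)+\sigma\int_0^tW_s\,ds,\qquad U_t^\gamma=\dot\gamma(t)+\sigma W_t .
\]
For an $R$-bounded solution with continuous fields, a characteristic starting in the ball of radius $R$ stays in a ball of radius $C$ until time $\tau$, by Gronwall's inequality. We can therefore fix the constant $R_1$ so that every such characteristic satisfies, for each sign,
\begin{equation}\label{inP}
(X\mp t,\,V_1\mp1)=(Y^\gamma,U^\gamma)\quad\text{on }[0,\tau),\qquad\text{for some random }\gamma\in\cP .
\end{equation}
Let $\cP_0$ be a countable subset of $\cP$ that is dense in the $C^1$ norm. Part (a) of the next lemma is a form of the theorem of Bass and Burdzy \cite{BB} on Brownian local times along curves. We prove it together with part (b).

\begin{lemma}[Estimates uniform in the path]\label{Lunif}
\emph{(a)} There is a random variable $\Theta\ge1$, with $\mathbb E\,\Theta^p\le C_p$ for all $p$, such that
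\[
\int_0^T\lambda\jb{\lambda U_t^\gamma}^{-2}dt\le\Theta\qquad\text{for all }m\ge0,\ \gamma\in\cP .
\]
\emph{(b)} Let $F(t,y,w)$ and $M_t$ be progressively measurable, with $F$ of class $C^1$ in $(y,w)$ and
\begin{equation}\label{env}
|F|+\lambda^{-3}|\del_yF|+\lambda^{-1}|\del_wF|\le M_t\jb{\lambda w}^{-2},\qquad1\le M_t\le C\lambda^2 .
\end{equation}
Then
\[
\sup_{\gamma\in\cP_0}\sup_{t\le T}\Big|\int_0^tF(s,Y_s^\gamma,U_s^\gamma)\,dW_s\Big|\le\Gamma\lambda^{-1/15}\sup_{t\le T}M_t .
\]
\end{lemma}

This allows us to integrate the derivative of a random field along any of these paths, with a loss that is only logarithmic in the frequency.

\begin{lemma}[Impulse estimate]\label{Limp}
Let $h(t)=h(0)-\int_0^tJ(s)\,ds$ on $[0,T]$, where $h(0)$ is deterministic, $J$ is progressively measurable, and $\norm{h(0)}_\infty+\norm{J(t)}_\infty\le C$. Let $1\le n_*\le\infty$ and assume that
\begin{equation}\label{hol}
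\sup_{t\le T}\norm{h_m(t)}_\infty\le\Gamma\lambda^{-2+1/30}\qquad(1\le m\le n_*+1).
\end{equation}
Then there is $\Gamma$ such that almost surely, for all $\gamma\in\cP$, $t\le T$ and integers $1\le n\le n_*$,
\begin{gather}
\Big|\int_0^t\del_yh_{\le n}(s,Y^\gamma_s)\,ds\Big|+8^n\Big|\int_0^th_n(s,Y^\gamma_s)\,ds\Big|\le\Gamma+C\Theta n,\label{imp1}\\
\sum_{n<m\le n_*}\Big|\int_0^t\del_yh_m(s,Y^\gamma_s)\,ds\Big|\le\Gamma+C4^{-n}\sup_{s\le t}\norm{\del_yJ(s)}_\infty .\label{imp2}
\end{gather}
\end{lemma}

Lemma \ref{Lray} supplies \eqref{hol} for the electromagnetic field, with the following consequences.

\begin{lemma}[Estimates on the fields]\label{Lfield}
Let a weak solution be $R$-bounded up to $\tau$, let $h=h^\pm$, and let $\alpha<2/3$. Almost surely the fields are continuous, and for all $t<\tau$, $\gamma,\bar\gamma\in\cP$ and $n\ge1$ we have $\norm{h(t)}_{C^\alpha}\le\Gamma$ and
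\begin{gather}
\Big|\int_0^t(h-h_{\le n})(s,Y_s^\gamma)\,ds\Big|\le\Gamma n8^{-n},\label{high}\\
\Big|\int_0^t\big(h(s,Y_s^\gamma)-h(s,Y_s^{\bar\gamma})\big)\,ds\Big|\le\Gamma n\Big(8^{-n}+|\gamma(0)-\bar\gamma(0)|+\int_0^t|\dot\gamma-\dot{\bar\gamma}|\,ds\Big).\label{loglip}
\end{gather}
For the classical solution of Lemma \ref{Lloc} we also have
\begin{equation}\label{log}
\Big|\int_0^t\del_yh(s,Y_s^\gamma)\,ds\Big|\le\Gamma\log\Big(e+\sup_{s\le t}\norm{\nabla_{x,v}f(s)}_\infty\Big).
\end{equation}
\end{lemma}

Estimate \eqref{log} is what Theorem \ref{T1} requires. The last two lemmas are used only for Theorem \ref{T2}.

\begin{lemma}[Characteristics]\label{Lchar}
Let a weak solution be $R$-bounded up to $\tau$. Almost surely, for every $|z|\le R$ there is exactly one characteristic $\Phi_t^a(z)$, $t<\tau$, of species $a$ starting at $z$. It is adapted and continuous in $(t,z)$, and $f_a(t)$ is the push-forward of $f_a^0$ by $\Phi^a_t$.
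\end{lemma}

We call two sets of data \emph{$\eps$-close} if $\norm{(E_2^0,B^0,A^0)-(\bar E_2^0,\bar B^0,\bar A^0)}_\infty\le\eps$ and, for each $a$, some measure $\pi_a\ge0$ supported in $\{|z-\bar z|\le\eps\}$ has the marginals $f_a^0\,dz$ and $\bar f_a^0\,d\bar z$.

\begin{lemma}[Stability]\label{Lstab}
Let two weak solutions be $R$-bounded up to $\tau$, with $\eps$-close data and $0<\eps<1$. Almost surely, for all $t<\tau$, all $a$ and all $(z,\bar z)\in\operatorname{supp}\pi_a$,
\[
|\Phi_t^a(z)-\bar\Phi_t^a(\bar z)|+\norm{(E,B)(t)-(\bar E,\bar B)(t)}_\infty\le\Gamma\,\eps^{\exp(-\Gamma)} .
\]
\end{lemma}

\section{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma \ref{Lloc}]
Fix a continuous path $W$. In this proof constants depend on $T$, $R_0$ and the quantities listed in the lemma.

We first bound the supports while $|W|\le R_0$, as in \cite{GPS}. Let $P_i(t)$ be one plus the largest value of $|v_i|$ on the supports of the $f_a(t)$. The flow preserves volume, so the $L^1$ and $L^\infty$ norms of $f_a$ are constant. Hence $|E_1|\le C$ and $\norm{j_2}_1\le CP_2$. By \eqref{pot} and d'Alembert's formula,
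\[
P_2(t)\le C+C\norm{A(t)}_\infty\le C+C\int_0^tP_2\,ds .
\]
Thus $P_2\le C$ and $\norm{j_2}_\infty\le CP_1$. Now \eqref{ray} and the equation for $V_1$ give
\[
\norm{(E_2,B)(t)}_\infty\le C+C\int_0^tP_1\,ds,\qquad P_1(t)\le C+C\int_0^t\norm{B(s)}_\infty\,ds .
\]
Gronwall's inequality bounds $P_1$, and with it the spatial support.

The rest is the standard local theory (compare \cite{GSch}), since the vector field in \eqref{path} is continuous in time. Given $C^1$ fields, one solves \eqref{path} by characteristics and computes new fields from \eqref{ray} and the formula for $E_1$. While the supports and fields are bounded,
\begin{align*}
\norm{\del_x(E,B)(t)}_\infty&\le C+C\norm{\del_x(E_2^0,B^0)}_\infty+C\int_0^t\norm{\del_xf}_\infty\,ds,\\
\norm{\nabla_{x,v}f(t)}_\infty&\le\norm{\nabla_{x,v}f^0}_\infty\exp\Big(C\int_0^t\big(1+\norm{\del_x(E,B)}_\infty\big)ds\Big).
\end{align*}
On a short interval the iterates are therefore bounded in $C^1$ and contract in $L^\infty$, and their first derivatives are locally equicontinuous. This gives a unique $C^1$ solution, which continues as long as $\norm{\nabla_{x,v}f}_\infty$ is bounded. After two or more differentiations the equations are linear in the top derivatives, so $C^k$ regularity persists. The construction up to time $t$ is a measurable function of $W|_{[0,t]}$. Hence the solution is adapted and $T^*$ is a stopping time.
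\end{proof}

\begin{proof}[Proof of Lemma \ref{Lker}]
Let $\hat\varphi(\xi)=\chi(\xi)-\chi(8\xi)$, so that $\varphi_m(y)=\lambda^3\varphi(\lambda^3y)$. Define $\Psi$ by its Fourier transform in $y$:
\[
\hat\Psi(\xi,w)=\hat\varphi(\xi)\int_0^\infty e^{i\xi wt-\sigma^2\xi^2t^3/6}\,dt=\frac{\hat\varphi(\xi)}{|\xi|}\int_0^\infty e^{i\,\operatorname{sgn}(\xi)wr-\sigma^2r^3/(6|\xi|)}\,dr .
\]
Then $\Psi$ is real. On the first integrand the operator $i\xi w+\frac12\sigma^2\del_w^2$ acts as $\del_t$, so $\cL\Psi=-\varphi$. By the second formula, every $\xi$-derivative of $\del_w^l\hat\Psi$ has the form $\int_0^\infty e^{\pm iwr}r^lq(\xi,r)\,dr$, where $q$ and its derivatives decay rapidly in $r$ and vanish unless $\frac18\le|\xi|\le2$. Integrating by parts $l+1$ times bounds this by $C\jb w^{-1-l}$. Therefore $|\del_y^i\del_w^l\Psi|\le C\jb y^{-2}\jb w^{-1-l}$, and we take $\Psi_m(y,w)=\lambda\Psi(\lambda^3y,\lambda w)$.
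\end{proof}

\begin{proof}[Proof of Lemma \ref{Lray}]
Fix $y_0$ and take $\psi=\Psi_m(y-y_0,w)$ in \eqref{ito}. Since $\mu_t(\cL\psi)=-J_m(t,y_0)$, for $t<\tau$ we get
\[
\int_0^tJ_m(s,y_0)\,ds=\mu_0(\psi)-\mu_t(\psi)+\int_0^t\big(\nu_s^0(\psi)+\nu_s^1(\del_w\psi)\big)ds+\sigma\int_0^t\mu_s(\del_w\psi)\,dW_s .
\]
Tile the plane by rectangles of size $\lambda^{-3}\times\lambda^{-1}$. Only $C\lambda$ rows meet the disc. Summing \eqref{ker} over the tiles gives
\[
|\nu(\psi)|+|\nu(\del_w\psi)|\le C\lambda^{-2}\norm\nu_{(m)}
\]
for every measure $\nu$ supported in the disc. By \eqref{box} and the Burkholder--Davis--Gundy inequality, $\sup_t|\int_0^tJ_m(s,y_0)\,ds|\le\Gamma\lambda^{-2}$, with moment bounds independent of $y_0$.

The same tiling gives $|\del_yJ_m|\le C\lambda^3$ and $|\mu_t|(\R^2)\le C$. By the decay of $\varphi_m$, it follows that $|J_m|\le C\lambda^{-3}$ outside a fixed interval. It thus suffices to consider $C\lambda^5$ points $y_0$ with spacing $\lambda^{-5}$, and \eqref{max} completes the proof.
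\end{proof}

For the next proof we recall Dudley's inequality \cite[Theorem 8.1.6]{Ver}. Let $(\Xi_\gamma)$ be real random variables indexed by a countable pseudometric space of diameter $\Delta$, which can be covered by $N(r)$ balls of radius $r$. If $\mathbb P(|\Xi_\gamma-\Xi_{\bar\gamma}|>r)\le2\exp(-r^2/d(\gamma,\bar\gamma)^2)$ for all $r>0$, then for $p<\infty$
\[
\Big\|\sup_{\gamma,\bar\gamma}|\Xi_\gamma-\Xi_{\bar\gamma}|\Big\|_{L^p(\mathbb P)}\le C_p\int_0^\Delta\sqrt{1+\log N(r)}\,dr .
\]

\begin{proof}[Proof of Lemma \ref{Lunif}]
Put
\[
\ell_m(\gamma)=\int_0^T\lambda\jb{\lambda U_t^\gamma}^{-3}dt,\qquad\ell_m^*=1+\max_{0\le k\le m}\sup_{\gamma\in\cP}\ell_k(\gamma)\le C2^m .
\]
By continuity the supremum may be taken over $\cP_0$. Since $\jb w^{-2}\le C\sum_{k\ge0}4^{-k}\jb{2^{-k}w}^{-3}$,
\begin{equation}\label{occ}
\int_0^T\lambda\jb{\lambda U_t^\gamma}^{-2}dt\le C\ell_m^* .
\end{equation}
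We first prove (b) with an extra factor $\ell_m^*$, and then use this to bound $\ell_m^*$. Write $F^\gamma_t=F(t,Y_t^\gamma,U_t^\gamma)$ and $N_t^\gamma=\int_0^tF^\gamma\,dW$.

\emph{Step 1: short intervals.} Divide $[0,T]$ into $\lceil\lambda^{3/2}\rceil$ intervals of equal length $\delta$, and fix one of them, $I=[t_0,t_0+\delta]$. Split $\cP_0$ into at most $C\lambda^{9/2}$ classes, in each of which $\gamma(t_0)$ varies by at most $\lambda^{-3}$ and $\dot\gamma(t_0)$ by at most $\lambda^{-3/2}$. Fix a class and an element $\gamma_0$ of it. As $\gamma$ runs through the class, the functions $r\mapsto\lambda^3(\gamma-\gamma_0)(t_0+\delta r)$ are bounded in $C^{1,1}[0,1]$. Hence, for the pseudometric
\[
d(\gamma,\bar\gamma)=\lambda^3\sup_I|\gamma-\bar\gamma|+\lambda^{3/2}\sup_I|\dot\gamma-\dot{\bar\gamma}|,
\]
the class has diameter at most $C$, and $\log N(r)\le C/r$ by the usual entropy bound for Lipschitz functions. In particular the weights $\jb{\lambda U^\gamma_t}$ of the class are comparable on $I$, and \eqref{env} gives
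\[
|F_t^\gamma-F_t^{\bar\gamma}|\le C\,d(\gamma,\bar\gamma)\,M_t\jb{\lambda U_t^{\gamma_0}}^{-2}\qquad(t\in I).
\]

Let $Q_t=\int_{t_0}^tM_s^2\jb{\lambda U_s^{\gamma_0}}^{-4}ds$, so that $Q_t\le C\lambda^4$. For each power of two $q\in[\lambda^{-6},2C\lambda^4]$, let $\tau_q$ be the first time in $I$ at which $Q$ reaches $q$, or $t_0+\delta$ if there is none. On $[t_0,\tau_q]$ the quadratic variation of $N^\gamma-N^{\bar\gamma}$ is at most $Cq\,d(\gamma,\bar\gamma)^2$, and that of $N^{\gamma_0}$ is at most $q$. By the exponential martingale inequality, Dudley's inequality applies, with $Cd$ in place of $d$, to
\[
\Xi_\gamma=q^{-1/2}\sup_{t_0\le t\le\tau_q}|N_t^\gamma-N_{t_0}^\gamma| .
\]
Thus all moments of the supremum of $\Xi_\gamma$ over the class are bounded by constants.

There are at most $C\lambda^7$ choices of the interval, the class and $q$. By \eqref{max}, all these suprema are bounded by $\Gamma\lambda^{1/60}$ with one $\Gamma$. For each interval and class take the least admissible $q>Q_{t_0+\delta}$, for which $\tau_q=t_0+\delta$. Summing over the intervals, we find for all $\gamma\in\cP_0$
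\begin{equation}\label{chain}
\sup_t|N_t^\gamma|\le\Gamma\lambda^{1/60}\sup_tM_t\,\Big(\lambda^{-3/2}+\sum_I\Big(\int_I\jb{\lambda U_t^\gamma}^{-4}dt\Big)^{1/2}\Big).
\end{equation}

\emph{Step 2: summation.} Let $\Lambda=2^{\lfloor2m/3\rfloor}$. The H\"older norm of $W$ of order $4/9$ has finite moments. So the oscillation of $U^\gamma$ on any $I$ is at most $\Gamma\delta^{4/9}\le\Gamma/\Lambda$, and
\[
\sup_I\jb{\lambda U^\gamma}^{-2}\le\sup_I\jb{\Lambda U^\gamma}^{-2}\le\frac\Gamma\delta\int_I\jb{\Lambda U_t^\gamma}^{-2}dt .
\]
By \eqref{occ} at scale $\Lambda$, the sum of these suprema over $I$ is at most $\Gamma\lambda^{5/6}\ell_m^*$. The Cauchy--Schwarz inequality and \eqref{occ} now give
\[
\sum_I\Big(\int_I\jb{\lambda U^\gamma}^{-4}dt\Big)^{1/2}\le\Big(\sum_I\sup_I\jb{\lambda U^\gamma}^{-2}\Big)^{1/2}\Big(\int_0^T\jb{\lambda U^\gamma}^{-2}dt\Big)^{1/2}\le\Gamma\lambda^{-1/12}\ell_m^* .
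\]
Inserting this in \eqref{chain} yields
\begin{equation}\label{bprime}
\sup_{\gamma\in\cP_0}\sup_t|N_t^\gamma|\le\Gamma\lambda^{-1/15}\ell_m^*\sup_tM_t .
\end{equation}

\emph{Step 3: occupation times.} The function $\zeta_m(w)=(w^2+\lambda^{-2})^{1/2}$ has $\zeta_m''=\lambda\jb{\lambda w}^{-3}$. Let $\zeta=\zeta_{m+1}-\zeta_m$. Then $|\zeta|\le\lambda^{-1}$, and $F=\zeta'$ satisfies \eqref{env} with constant $M$. For $\gamma\in\cP_0$, It\^o's formula gives
\[
\tfrac12\sigma^2\big(\ell_{m+1}(\gamma)-\ell_m(\gamma)\big)=\zeta(U_T^\gamma)-\zeta(U_0^\gamma)-\int_0^T\zeta'(U^\gamma)\,\ddot\gamma\,dt-\sigma\int_0^T\zeta'(U^\gamma)\,dW .
\]
By \eqref{occ}, \eqref{bprime} and \eqref{max}, there is one $\Gamma$ such that
\[
\ell_{m+1}^*\le(1+\Gamma2^{-m/30})\,\ell_m^*\qquad\text{for all }m\ge0 .
\]
Let $m_0$ be the least integer with $2^{m_0/30}\ge\Gamma$. The product of the factors with $m\ge m_0$ is bounded by a constant, so $\sup_m\ell_m^*\le C2^{m_0}\le C\Gamma^{30}$. Now (a) follows from \eqref{occ}, and (b) from \eqref{bprime}.
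\end{proof}

\begin{proof}[Proof of Lemma \ref{Limp}]
For $1\le m\le n_*$ define, by convolution in $y$,
\[
u^m(t,y,w)=\del_y\Psi_m(\cdot,w)*h(t),\qquad G^m(t,y,w)=\del_y\Psi_m(\cdot,w)*J(t).
\]
Then $\cL u^m=-\del_yh_m$ and $\del_tu^m=-G^m$. Because of the Fourier support of $\Psi_m$, we may replace $h$ by $h_{m-1}+h_m+h_{m+1}$ in $u^m$. Let $M_t=1+\lambda^2\sum_{|k-m|\le1}\norm{h_k(t)}_\infty$. Then $M_t\le C\lambda^2$ and $\sup_tM_t\le\Gamma\lambda^{1/30}$, and \eqref{ker} gives
\[
|\del_y^i\del_w^lu^m|\le CM_t\,\lambda^{-1+3i+l}\jb{\lambda w}^{-1-l}.
\]
In particular $F=\del_wu^m$ satisfies \eqref{env} with $CM_t$ in place of $M_t$.

The random function $u^m$ is adapted and smooth in $(y,w)$, and all its $(y,w)$-derivatives are Lipschitz in $t$. It\^o's formula therefore applies with no covariation term. For $\gamma\in\cP_0$, with all functions evaluated at $(s,Y_s^\gamma,U_s^\gamma)$, it reads
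\[
\int_0^t(\del_yh_m+G^m)\,ds=-\big[u^m\big]_{s=0}^{s=t}+\int_0^t\ddot\gamma\,\del_wu^m\,ds+\sigma\int_0^t\del_wu^m\,dW .
\]
The first two terms on the right are at most $C\Theta\lambda^{-1}\sup_tM_t$ by Lemma \ref{Lunif}(a). The third is covered by Lemma \ref{Lunif}(b). Hence the left side is bounded by $\Gamma_m\lambda^{-1/30}$, where the $\Gamma_m$ have common moment bounds. It is continuous in $\gamma$ for the $C^1$ norm, so the bound extends to $\cP$, and
\begin{equation}\label{sum}
\sum_{1\le m\le n_*}\ \sup_{\gamma\in\cP}\sup_{t\le T}\Big|\int_0^t(\del_yh_m+G^m)\,ds\Big|\le\Gamma .
\end{equation}

It remains to estimate the $G^m$. By \eqref{ker} and the identity $w\del_y\Psi_m+\varphi_m=-\frac12\sigma^2\del_w^2\Psi_m$,
\begin{equation}\label{G}
|G^m|\le C\lambda\jb{\lambda w}^{-1},\qquad|wG^m+J_m|\le C\jb{\lambda w}^{-3}.
\end{equation}
In the sum of $G^m$ over $1\le m\le n$, use the first bound where $\lambda|w|\le1$ and the second for the other indices. The latter are consecutive, so the corresponding sum of the $J_m$ is bounded by $C\norm J_\infty$. Thus
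\begin{equation}\label{Gsum}
\Big|\sum_{m=1}^nG^m\Big|\le C\min\big(2^n,|w|^{-1}\big)\le C+C\sum_{m=1}^n\lambda\jb{\lambda w}^{-2}.
\end{equation}
By Lemma \ref{Lunif}(a), the time integral of the right side along $U^\gamma$ is at most $C\Theta n$. With \eqref{sum} and $|\del_yh_0|\le C$, this bounds the first term of \eqref{imp1}.

For the second term, replace $\del_y\Psi_m$ by $8^m\Psi_m$, which obeys the same bounds. This gives \eqref{sum} with $8^mh_m$ in place of $\del_yh_m$. The new $G^n$ satisfies the first bound of \eqref{G}, so it too is dominated by the right side of \eqref{Gsum}.

Finally, the original $G^m$ equals $\Psi_m*\del_yJ$, so $|G^m|\le C\lambda^{-2}\norm{\del_yJ}_\infty$. Together with \eqref{sum} this proves \eqref{imp2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lfield}]
Fix a species, a sign and a smooth $\psi$. By \eqref{path}, the adapted function
\[
\mathcal I(t,\beta)=\iint u_2\,\psi(x\mp t,\,u_1+\beta\mp1)\,g_a(t,x,u)\,du\,dx
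\]
and its $\beta$-derivatives are Lipschitz in $t<\tau$, locally uniformly in $\beta$. It\^o's formula for $\mathcal I(t,\sigma_aW_t)$ gives \eqref{ito} with $\sigma=\sigma_a$, where $\mu,\nu^0,\nu^1$ are the images of
\[
v_2f_a\,dv\,dx,\qquad\theta_aK_2f_a\,dv\,dx,\qquad\theta_aK_1v_2f_a\,dv\,dx
\]
under $(x,v)\mapsto(x\mp t,v_1\mp1)$. These measures have densities bounded by $C$, so \eqref{box} holds for every $m$.

Put $J(t,y)=j_2(t,y\pm t)$ for $t<\tau$ and $J=0$ afterwards, and extend $h$ accordingly. Summing Lemma \ref{Lray} over the species, and using \eqref{ray}, \eqref{R1} and \eqref{max}, we obtain $\sup_t\norm{h_m(t)}_\infty\le\Gamma\lambda^{-2+\eta}$ for all $m$. Since $h_m$ has frequency of order $\lambda^3$, this is the H\"older bound. As $h$ is Lipschitz in $t$, the fields $E_2,B$ are continuous. So is $E_1$, by its definition. Moreover Lemma \ref{Limp} applies with $n_*=\infty$.

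Summing the second part of \eqref{imp1} over the indices above $n$ gives \eqref{high}. For \eqref{loglip}, put $Z=\gamma-\bar\gamma=Y^\gamma-Y^{\bar\gamma}$ and
\[
Q(t)=\int_0^1\int_0^t\del_yh_{\le n}\big(s,Y_s^{\bar\gamma+rZ}\big)\,ds\,dr .
\]
Since $\cP$ is convex, \eqref{imp1} gives $|Q|\le\Gamma n$. The contribution of $h_{\le n}$ to the integral in \eqref{loglip} is
\[
\int_0^tZ\dot Q\,ds=Z(t)Q(t)-\int_0^t\dot ZQ\,ds,
\]
and the remainder is bounded by \eqref{high}.

For the classical solution, $\del_yh_{\le n}\to\del_yh$ boundedly and pointwise on $[0,t]\times\R$, and $\norm{\del_yJ}_\infty\le C\norm{\nabla_{x,v}f}_\infty$. Add \eqref{imp1} and \eqref{imp2}, taking for $n$ the least integer above the logarithm in \eqref{log}. This proves \eqref{log}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lchar}]
The fields are continuous, so characteristics exist by Peano's theorem. Let $(X,V)$ and $(\bar X,\bar V)$ be characteristics of one species that start in the ball of radius $R$. For later use we allow them to belong to two different $R$-bounded solutions. The noise cancels in $V_1-\bar V_1$. Since $\bar V_2$ is bounded and Lipschitz in time, an integration by parts gives
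\begin{equation}\label{dV}
\begin{split}
|V_1-\bar V_1|(t)\le{}&|V_1-\bar V_1|(0)+C\int_0^t\big(|E_1(s,X)-\bar E_1(s,\bar X)|+|V_2-\bar V_2|\big)ds\\
&+C\sup_{t'\le t}\Big|\int_0^{t'}\big(B(s,X)-\bar B(s,\bar X)\big)ds\Big| .
\end{split}
\end{equation}

Now let the solutions and the starting points coincide, and put $D(t)=\int_0^t|V_1-\bar V_1|\,ds$. Then $|X-\bar X|\le D$, and $|V_2-\bar V_2|\le CD$ by \eqref{pot}. The field $E_1$ is Lipschitz in $x$, and $2B(t,x)=h^+(t,x-t)-h^-(t,x+t)$. So \eqref{dV}, \eqref{inP} and \eqref{loglip} give $\dot D\le\Gamma n(8^{-n}+D)$ for every $n\geq1$. Optimizing in $n$ gives $\dot D\le\Gamma D\log(e+1/D)$, and $D=0$ by Osgood's lemma.

Uniqueness and the Arzel\`a--Ascoli theorem imply that $\Phi^a$ is continuous and is the limit of the Euler approximations. Hence it is adapted. Finally we use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that a weakly continuous family of finite nonnegative measures, solving a continuity equation whose Borel vector field is bounded on their supports, consists of the time marginals of a measure concentrated on integral curves. Applied to \eqref{path} for each fixed path of $W$, it gives the last assertion.
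\end{proof}

\begin{proof}[Proof of Lemma \ref{Lstab}]
We compare the two flows, as Loeper \cite{Loe} did for the Vlasov--Poisson system. Write $(X,V)=\Phi_t^a(z)$, $(\bar X,\bar V)=\bar\Phi_t^a(\bar z)$ and $Z=X-\bar X$. With suprema taken over $a$ and $\operatorname{supp}\pi_a$, define the continuous, nondecreasing, adapted process
\[
D(t)=\eps+\int_0^t\sup|V_1-\bar V_1|\,ds .
\]
Since $|\ddot Z|\le C$, we have $\dot Z^2\le\eps^2+C\int_0^t|\dot Z|\,ds$. Hence
\begin{equation}\label{Z}
|Z|\le D,\qquad|\dot Z|\le C\sqrt D .
\end{equation}

\emph{Step 1: the difference of the fields.} By Lemma \ref{Lchar}, $j_2-\bar j_2=\mathcal R-\del_x\mathcal J$, where
\[
\mathcal R=\sum_ae_a\int(V_2-\bar V_2)\,\delta_{\bar X}\,d\pi_a,\qquad\mathcal J=\sum_ae_a\int\!\!\int_0^1V_2Z\,\delta_{\bar X+rZ}\,dr\,d\pi_a ,
\]
and $\delta$ denotes a Dirac mass. The measure $|Z|\int_0^1\delta_{\bar X+rZ}\,dr$ is Lebesgue measure on the segment between $\bar X$ and $X$. The spatial density of $\bar f_a$ is bounded, so
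\[
\norm{\mathcal J}_\infty\le CD,\qquad\norm{\mathcal R}_\infty\le C\sup|V_2-\bar V_2| .
\]
The same argument without the factor $V_2$ gives $\norm{E_1-\bar E_1}_\infty\le CD$. From \eqref{pot} and d'Alembert's formula,
\[
\sup|V_2-\bar V_2|\le CD+C\norm{A-\bar A}_\infty\le CD+C\int_0^t\big(\norm{\mathcal R}_\infty+\norm{\mathcal J}_\infty\big)ds .
\]
By Gronwall's inequality, $\sup|V_2-\bar V_2|\le CD$. For either sign, \eqref{ray} now gives
\begin{equation}\label{H}
\norm{h-\bar h-\del_yH}_\infty+\norm H_\infty\le CD,\qquad H(t,y):=\int_0^t\mathcal J(s,y\pm s)\,ds .
\end{equation}

\emph{Step 2: the impulse of $\del_yH$.} Fix $n\ge1$ and let $\tau_n=\tau\wedge\inf\{t<\tau:D(t)\ge8^{-n}\}$. For $0\le r\le1$ the adapted process
\[
(Y^r,U^r)=(\bar X+rZ\mp t,\ \bar V_1+r\dot Z\mp1)
\]
satisfies $dY^r=U^rdt$ and $dU^r=b^rdt+\sigma_a\,dW$, with $|b^r|\le C$. For $t<\tau_n$, let $\mu,\nu^0,\nu^1$ be the images under $(Y^r,U^r)$ of the measure $dr\,d\pi_a$, weighted respectively by
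\[
8^nV_2Z,\qquad8^n\frac d{dt}(V_2Z),\qquad8^nV_2Zb^r .
\]
It\^o's formula and the stochastic Fubini theorem give \eqref{ito} for $t<\tau_n$.

The first and third weights are bounded by $C$. The second is bounded by $C(1+8^n\dot D)$, whose integral over $[0,\tau_n)$ is at most $C$. Let $m\le n+1$. By \eqref{Z}, $|Z|\le C\lambda^{-3}$ and $|\dot Z|\le C\lambda^{-1}$. So if $(Y^r,U^r)$ lies in a given rectangle of size $\lambda^{-3}\times\lambda^{-1}$, then $(\bar X\mp t,\bar V_1\mp1)$ lies in its $C$-fold enlargement. By \eqref{R2} and Lemma \ref{Lchar}, this happens on a set of $\pi_a$-measure at most $C\lambda^{-4}$. This proves \eqref{box} for $m\le n+1$.

By Lemma \ref{Lray}, summed over the species, the function $8^nH(t\wedge\tau_n)$ satisfies the hypotheses of Lemma \ref{Limp} with $n_*=n$, with constants independent of $n$. Therefore
\[
\Big|\int_0^t\del_yH_{\le n}(s,Y_s^\gamma)\,ds\Big|\le(\Gamma_n+C\Theta n)\,8^{-n}\qquad(t<\tau_n,\ \gamma\in\cP).
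\]
Here $\Theta$ does not depend on $n$, and $\Gamma_n\le\Gamma n$ by \eqref{max}. We combine this with \eqref{H} for the low frequencies of $h-\bar h$, and use \eqref{high} for the high frequencies of $h$ and of $\bar h$. With one $\Gamma$ for all $n$, we obtain
\begin{equation}\label{dh}
\Big|\int_0^t(h-\bar h)(s,Y_s^\gamma)\,ds\Big|\le\Gamma n8^{-n}\qquad(t<\tau_n,\ \gamma\in\cP).
\end{equation}

\emph{Step 3: conclusion.} In \eqref{dV} we estimate the integral of $B(s,X)-B(s,\bar X)$ by \eqref{loglip}, and that of $(B-\bar B)(s,\bar X)$ by \eqref{dh}. The other terms are at most $CD$. Thus $\dot D\le\Gamma n8^{-n}$ whenever $t<\tau$ and $D(t)<8^{-n}$. Taking the largest such $n$ gives $\dot D\le\Gamma D\log(1/D)$ while $D<\frac18$. Hence
\[
\min\big(D(t),\tfrac18\big)\le\eps^{\exp(-\Gamma T)}\qquad(t<\tau).
\]
By \eqref{H} and the H\"older bound of Lemma \ref{Lfield} with $\alpha=1/3$, we have $\norm{h-\bar h}_\infty\le C8^nD+\Gamma2^{-n}$ for every $n$. So $\norm{h-\bar h}_\infty\le\Gamma D^{1/4}$. With \eqref{Z} and Step 1, the quantity in the lemma is at most $\Gamma D^{1/4}$. It is also at most $C$. The lemma follows after enlarging $\Gamma$.
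\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Lloc} it suffices to show, for all integers $T$ and $R_0$, that the event
\[
\Omega_0=\Big\{T^*<T,\ \sup_{t\le T}|W_t|\le R_0\Big\}
\]
has probability zero. Take $R$ and the stopping time $\tau$ from that lemma, so that $\tau=T^*$ on $\Omega_0$. Fix a point of $\Omega_0$ at which the conclusions of Lemma \ref{Lfield} hold, and put $\mathcal D(t)=\sup_{s\le t}\norm{\nabla_{x,v}f(s)}_\infty$.

Let $0<t_0<t_1<T^*$, and let $(X,V)$ be the characteristic of species $a$ starting at a point $z$ with $|z|\le R$. By \eqref{inP} and \eqref{log}, the function $Q(t)=\int_{t_0}^t\del_xB(s,X)\,ds$ satisfies
\[
|Q(t)|\le L:=\Gamma\log\big(e+\mathcal D(t_1)\big)\qquad(t_0\le t\le t_1).
\]
Here $\Gamma$ is independent of $a,z,t_0,t_1$, and it is now fixed.

Let $\del$ be a derivative with respect to $z$, and put $Z=\del X$, so that $\dot Z=\del V_1$. Differentiating the conserved quantity in \eqref{pot} gives $|\del V_2|\le C(1+|Z|)$. Since $\del_xE_1=\rho$ and $B$ are bounded,
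\[
\big|\ddot Z-\theta_aV_2\dot QZ\big|\le C(1+|Z|).
\]
We remove $\dot Q$ by setting $S=\dot Z-\theta_aV_2QZ$. As $V_2$ and $\dot V_2$ are bounded,
\[
|\dot Z|\le|S|+CL|Z|,\qquad|\dot S|\le C\big(1+L|S|+L^2|Z|\big).
\]
Hence $\mathcal N=1+L|Z|+|S|$ satisfies $\dot{\mathcal N}\le CL\mathcal N$ almost everywhere on $[t_0,t_1]$. It follows that
\[
|\nabla_z(X,V)(t)|\le CLe^{CL(T^*-t_0)}\big(1+|\nabla_z(X,V)(t_0)|\big)\qquad(t_0\le t\le t_1).
\]
The matrix $\nabla_z(X,V)$ has determinant one, so the entries of its inverse are quadratic in its own entries. Since $f_a$ is constant along characteristics, we conclude that
\[
\mathcal D(t_1)\le C_0L^2e^{C_1L(T^*-t_0)} .
\]
Here $C_0<\infty$ may depend on the sample point and on $t_0$, but not on $t_1$, while $C_1$ depends on neither time. Choose $t_0$ so that $C_1\Gamma(T^*-t_0)\le\frac12$. Then
\[
\mathcal D(t_1)\le C_0\Gamma^2\log^2\big(e+\mathcal D(t_1)\big)\,\big(e+\mathcal D(t_1)\big)^{1/2}
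\]
for all $t_1\in(t_0,T^*)$. So $\mathcal D$ is bounded on $[0,T^*)$, which contradicts Lemma \ref{Lloc}. Therefore $\mathbb P(\Omega_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Consider two weak solutions with the same data. Given $T$ and a large $R$, let $\tau$ be the infimum of the times at which one of them violates \eqref{R2}, truncated at $T$. By weak-$*$ continuity the set of such times is open, so $\tau$ is a stopping time. Almost surely $\tau=T$ for all large $R$. The data are $\eps$-close for every $\eps>0$, with $\pi_a$ on the diagonal. The moments of $\Gamma$ in Lemma \ref{Lstab} are bounded independently of $\eps$, so $\Gamma\eps^{\exp(-\Gamma)}\to0$ in probability as $\eps\to0$. Hence the fields agree up to $\tau$, and so do the flows on the supports of the data. By Lemma \ref{Lchar} the densities agree as well. Letting $R$ and $T$ tend to infinity proves uniqueness. In the same way, Lemmas \ref{Lfield} and \ref{Lchar} give the asserted properties of the fields and of the characteristics.

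For existence, mollify the data at scale $1/k$ with smooth, compactly supported probability densities. Theorem \ref{T1} gives global classical solutions $(f^k,E^k,B^k)$. Given $T$ and $R_0$, Lemma \ref{Lloc} provides one $R$ for which all of them are $R$-bounded up to $\tau=T\wedge\inf\{t:|W_t|>R_0\}$. The data with indices $k$ and $l$ are $\eps_{kl}$-close, where $\eps_{kl}\to0$ as $k,l\to\infty$. Indeed $E_2^0$, $B^0$ and $A^0$ are uniformly continuous. If $\varrho$ is the mollifier on $\R^3$, we may take for $\pi_a$ the image of $f_a^0(z)\varrho(z')\,dz\,dz'$ under $(z,z')\mapsto(z+z'/k,\,z+z'/l)$.

By Lemma \ref{Lstab} the sequence is Cauchy in probability, uniformly for $t<\tau$, with the fields measured in $L^\infty$ and the densities in the Wasserstein distance. A diagonal subsequence therefore converges almost surely in these metrics, uniformly on every bounded time interval. The limit is adapted. It inherits the bounds \eqref{R2}, and hence it is weak-$*$ continuous in time. Since the fields converge uniformly and the densities converge weak-$*$ with bounded supports, we may pass to the limit in \eqref{path}, in \eqref{ray} and in the formula for $E_1$. The limit is a global weak solution.
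\end{proof}

\end{document}
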